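% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification 1200
\NoBlackBoxes

\def\R{\Bbb R}   \def\C{\Bbb C}   \def\P{\Bbb P}
\def\RP{\Bbb{RP}} \def\CP{\Bbb{CP}}
\def\osc{\operatorname{osc}} \def\lk{\operatorname{lk}}
\def\sgn{\operatorname{sgn}}
\def\re{\operatorname{Re}}   \def\im{\operatorname{Im}}
\def\eps{\varepsilon}

\topmatter
\title
     Conjugate chords and osculating framing of real algebraic links
\endtitle
\abstract
Mikhalkin and Orevkov proved that the osculating self-linking number of a
real algebraic link of degree $d$ is at most $d(d-2)/2$ in absolute value, and
that the extremal links are the maximally writhed ones with a complex
orientation. We give a short proof which does not use the isotopy types of
these links.
\endabstract
\endtopmatter

\document

\head 1. Introduction and statement of the theorem
\endhead

Throughout, $A\subset\CP^3$ is a smooth irreducible curve of degree $d\ge3$ and
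genus $g$, defined over $\R$, whose real locus $L=\R A$ is non-empty. Such an
$L$ is an {\it irreducible real algebraic link}. The projection of $A$ from a
generic point of $\RP^3$ has $\delta=(d-1)(d-2)/2-g$ nodes. A real node is a
{\it crossing} if its two preimages are real, and it is {\it solitary} if they
are conjugate. Given an orientation $O$ of $L$, Viro [11] attaches a sign to
every real node (see \S2) and proves that the sum $w_\lambda(L,O)$ of these
signs is independent of the center of projection.

The curve $A$ is {\it dividing} if $A\setminus L$ is disconnected. Then
$A\setminus L$ consists of two conjugate connected halves, and each of them
induces on its boundary $L$ a {\it complex orientation}. Examples are the
{\it $M$-curves}, for which $L$ has $g+1$ components. Following [6], we call $L$
an {\it $MW_\lambda$-link} if $A$ is non-planar and dividing, and
$|w_\lambda(L,O)|=\delta$ for a complex orientation $O$.

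The {\it osculating plane} at a point of $L$ is the plane with the highest order
of contact. As $L$ is analytic, this plane varies continuously, even where the
curvature vanishes. Let $S$ be a thin band with core $L$ tangent to the
osculating planes. We orient $\partial S$ parallel to $O$ and put
$\osc(L,O)=\frac12\lk(L,\partial S)$. Our aim is a simpler proof of the
following result.

\proclaim{Theorem 1} {\rm(Mikhalkin and Orevkov [7]).}
For every irreducible real algebraic link $L=\R A$ of degree $d\ge3$ and every
orientation $O$ of it:
\roster
\item"(a)" $|\osc(L,O)|\le d(d-2)/2$.
\item"(b)" Equality holds if and only if $L$ is an $MW_\lambda$-link and $O$ is
           a complex orientation. In this case $A$ is an $M$-curve and
           $g\le d-3$.
\endroster
\endproclaim

The proof of (b) in [7] shows that the tangent lines of $L$ sweep out embedded
tori. It then applies Murasugi's formula for the crossing number of torus links,
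the computation of their plane section number, and the classification of
$MW_\lambda$-links in [6]. We use none of these. Each of the two maximality
conditions forbids non-real nodes, and this forces the chords $a\bar a$, where
$a$ runs over a half of $A$, to be pairwise skew. By connectedness, all pairs of
these chords are linked with the same sign. The tangent lines of $L$ are limits
of the chords, so the crossings inherit this sign. Apart from textbook facts, we
need only Viro's definition of $w_\lambda$ and Fubini's theorem for the Euler
characteristic.

\medskip\noindent{\bf Remark.}
For (a) we follow [7], including the derivation of Klein's formula [4] by the
method of [10]. Lemma 2.3 is a projective form of a classical formula
(cf.~[2,~8]), and for signs of nodes written as determinants see also [1, \S6].
Condition $(*)$ of \S3 is a form of Condition (iii${}^{\text{a}}$) of
[6, Thm.~2]. Kummer and Sinn [5] generalize it and relate it to the reality of
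secants. Its consequences in Lemma 3.2 are essentially known from [6]; what is
different here is their direct proof. A moving chord $a\bar a$ is already used
in [6] to compare linking numbers with components of $L$, and Step~2 below
imitates a familiar argument on fibrations by skew lines (cf.~[3]).


\head 2. Nodes and flexes of a generic projection
\endhead

Near a point of $A$, choose a local coordinate $t$ and a holomorphic lift
$\gamma(t)\in\C^4\setminus\{0\}$ of the curve. For $a,b\in A$ put
$$
   D(a,b)=\det\big(\gamma(a),\gamma'(a),\gamma(b),\gamma'(b)\big),\qquad
   W(a)=\det(\gamma,\gamma',\gamma'',\gamma''')(a).
$$
Thus $D(a,b)=0$ means that the tangent lines at $a$ and $b$ are coplanar, and
$W(a)=0$ means that the osculating plane meets $A$ at $a$ with multiplicity at
least $4$. In a single chart, Taylor's formula gives
$$
   D(s,t)=(t-s)^4\,G(s,t),\qquad\text{$G$ holomorphic},\quad G(t,t)=W(t)/12.
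                                                                     \tag1
$$
If $A$ is non-planar, then $W\not\equiv0$, and hence $D\not\equiv0$.

Near points of $L$ we take $t$ and $\gamma$ real, with $t$ increasing along $O$.
Near conjugate points we make conjugate choices. Then $W(a)$ and $D(a,b)$ for
$a,b\in L$, as well as $D(a,\bar a)$ for $a\notin L$, are real numbers with
well-defined signs.

Call $p\in\RP^3\setminus L$ {\it generic} if the projection from $p$ immerses
$A$ onto a nodal curve of degree $d$, and $p$ avoids the finitely many planes
that osculate $A$ at zeros of $W$. Generic points are dense in $\RP^3$. For such
a point, let $h$, $e$, $c$ be the numbers of crossings, solitary nodes, and
non-real nodes, so that $h+e+c=\delta$.

If $a,b$ are the preimages of a node, then $D(a,b)\ne0$ because the branches are
transverse. {\sl The sign of a real node is $\sgn D(a,b)$.} Indeed, in an affine
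chart with $\gamma=(1,r)$ we have $D(a,b)=\det(r'(a),r(b)-r(a),r'(b))$, which
defines the usual sign of a crossing. For a solitary node, take real affine
coordinates in which the projection is along the third axis, $r(a)=(0,0,i)$, and
$r'(a)=(i,1,*)$. With respect to the orientation given by these coordinates,
Viro's sign is $-1$ (this is the case computed in [11, \S2]), and
$D(a,\bar a)=-4$.

\proclaim{Lemma 2.1}
Suppose that $D(a,b)\ne0$ and that the line $ab$ has a real point $q\ne a,b$.
Then some generic projection has a node whose preimages are as close to $a$ and
$b$ as we wish. If $a,b\in L$, this node can be taken to be a crossing.
\endproclaim

\demo{Proof}
The map $(s,t,u)\mapsto[\gamma(s)+u\gamma(t)]\in\CP^3$ is locally invertible
wherever $uD(s,t)\ne0$. So every point near $q$, in particular a generic one,
lies on a chord with ends near $a$ and $b$. If $a,b\in L$, the map and its local
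inverse are real. \qed
\enddemo

Fix a generic $p$. For $z\in A$, let $P_z$ be the plane through $p$ and the
tangent line at $z$, and let $m(z)\ge2$ be its intersection multiplicity with
$A$ at $z$. Put
$$
   F=\sum_{z\in L}\big(m(z)-2\big),\qquad
   B=\sum_{z\notin L,\ P_z\text{ real}}\big(m(z)-1\big).
$$
These sums are finite, since a plane curve has finitely many flexes and multiple
tangents.

\proclaim{Lemma 2.2} {\rm(Klein's formula).} $F+B+2h+2c=d(d-2)$.
\endproclaim

\demo{Proof}
Let $\Pi\cong\RP^2$ be the set of real planes through $p$. We integrate the
intersection multiplicity $(A\cdot P)_z$ over $(z,P)\in A\times\Pi$ with respect
to the additive Euler characteristic $\chi$. By Fubini's theorem [10], the two
iterated integrals of a semialgebraic function with finitely many integer values
are equal. Integrating first over $z$, we get $d\,\chi(\Pi)=d$.

Now fix $z$. The planes of $\Pi$ through $z$ form a circle if the line $pz$ is
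real, that is, if $z$ lies on $L$ or is one of the $2e$ preimages of solitary
nodes. Otherwise there is exactly one such plane. So the integral over $P$ is
$0$ or $1$ respectively, plus $m(z)-1$ if $P_z$ is real. Since $\chi(L)=0$,
integration over $z$ gives
$$
   d=(2-2g-2e)+F+B.
$$
It remains to substitute $2g+2e=(d-1)(d-2)-2h-2c$. \qed
\enddemo

Let $\Phi$ be the set of points of $L$ whose osculating plane contains $p$.
On $\Phi$ we have $W\ne0$ and $m=3$. At the other points of $L$ with $W\ne0$ we
have $m=2$. Hence $|\Phi|\le F$, with equality if $W$ has no zeros on $L$.

\proclaim{Lemma 2.3} With $\{a,b\}$ running over the preimages of the crossings,
$$
   \osc(L,O)=\sum_{\{a,b\}}\sgn D(a,b)+\frac12\sum_{x\in\Phi}\sgn W(x).
$$
\endproclaim

\demo{Proof}
The first sum is the writhe of the diagram, that is, the self-linking number of
the band tangent to the planes $P_x$, $x\in L$. A right-handed half-twist of a
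band adds $\frac12$ to its self-linking number. So we have to count, with signs,
the passages of the osculating plane through $P_x$. They occur exactly at the
points of $\Phi$.

Given $x\in\Phi$, represent $p$ by a vector $v$ congruent to $\gamma''(x)$
modulo $\gamma(x),\gamma'(x)$. Near $x$, the two bands have directions $v$ and
$\gamma''$ in the normal plane $\R^4/\langle\gamma,\gamma'\rangle$. The angle
from the first to the second has the sign of $\det(\gamma,\gamma',v,\gamma'')$.
This function vanishes at $x$ and its derivative there is $W(x)$, so the sign of
the passage is $\sgn W(x)$. \qed
\enddemo


\head 3. Proof of the theorem
\endhead

By Lemmas 2.3 and 2.2, for every generic $p$ we have
$$
   |\osc(L,O)|\le h+\tfrac12F=\tfrac12d(d-2)-c-\tfrac12B,            \tag2
$$
and (a) follows. If $A$ is planar, then both sums in Lemma 2.3 are empty, so
neither side of the equivalence in (b) holds. From now on $A$ is non-planar.
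We shall compare both sides with the following condition:
$$
   \text{\sl no real plane contains four non-real points of $A$,}    \tag{$*$}
$$
where points are counted with intersection multiplicities.

\proclaim{Lemma 3.1}
Condition $(*)$ holds if and only if $c=0$ for every generic $p$.
\endproclaim

\demo{Proof}
A non-real node comes from a chord $ab$ whose only real point is $p$. This chord
and its conjugate span a real plane containing the four distinct non-real points
$a,b,\bar a,\bar b$.

Conversely, if a real plane violates $(*)$, then so do all nearby real planes.
The equation $D=0$ defines a curve in $A\times A$. Hence the planes that are
tangent to $A$ or contain a pair $a\ne b$ with $D(a,b)=0$ form a family of
complex dimension at most $2$, and some real plane outside this family violates
$(*)$. It contains non-real points $a$ and $b\ne a,\bar a$ of $A$ with
$D(a,b)\ne0$. Like any line in a real plane, $ab$ has a real point. Lemma 2.1
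now gives a node whose preimages are neither real nor conjugate. This node is
non-real. \qed
\enddemo

\proclaim{Lemma 3.2}
Assume $(*)$. Then $A$ is an $M$-curve and $g\le d-3$. If $O$ is a complex
orientation, there is $\eps=\pm1$ such that $\eps W>0$ on $L$ and all real nodes
of all generic projections have sign $\eps$.
\endproclaim

\demo{Proof}
{\it Step 1: $A$ is dividing\/} (cf.~[9]). Take $a\in A\setminus L$. The planes
through the real line $a\bar a$ cut out on $A$ the divisors $Z+f^*(u)$,
$u\in\P^1$, where $Z\ge a+\bar a$ is the fixed part and $f:A\to\P^1$ is a
non-constant real map of degree at most $d-2$. By $(*)$ we have
$f^{-1}(\RP^1)=L$. Hence $A\setminus L$ is disconnected. Moreover, the
restriction $L\to\RP^1$ of the open map $f$ is then open, so every component of
$L$ is mapped onto $\RP^1$. Thus $L$ has $n\le d-2$ components.

Let $A_+$ be a half of $A\setminus L$, and let $O$ be the orientation it
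induces. For distinct $a,b\in A_+$, the points $a,\bar a,b,\bar b$ span a real
subspace, which by $(*)$ is the whole of $\P^3$. So the chords $a\bar a$ and
$b\bar b$ are skew:
$$
   E(a,b)=\det\big(\re\gamma(a),\im\gamma(a),\re\gamma(b),\im\gamma(b)\big)\ne0.
                                                                     \tag3
$$

{\it Step 2: $A$ is an $M$-curve.} In a real affine chart $\C^3$, the chord
$a\bar a$ has direction $\im a$. Skew lines are not parallel, so
$a\mapsto\im a/|\im a|$ is a continuous injection of $A_+\cap\C^3$ into $S^2$.
By invariance of domain it is an open embedding. Only finitely many points of
$A_+$ were omitted, so $A_+$ is a sphere with $n$ holes. Therefore
$2-2g=2(2-n)$, that is, $g+1=n\le d-2$.

\smallskip
{\it Step 3: crossings.} Multiplying $\gamma(a)$ or $\gamma(b)$ by
$\mu\in\C^*$ multiplies $E$ by $|\mu|^2$, so the sign of $E$ is well defined.
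The ordered pairs of distinct points of a connected surface form a connected
space. Hence, by (3), $E$ has a constant sign $\eps$. In our coordinates near
$L$, the half $A_+$ is given by $\im t>0$. So for distinct points of $L$ with
coordinates $s$ and $t$ we get
$$
   \eps D(s,t)=\lim_{y\to0+}y^{-2}\,\eps E(s+iy,\,t+iy)\ge0.          \tag4
$$
Thus every crossing has sign $\eps$.

\smallskip
{\it Step 4: the sign of $W$.} By (1) and (4), $\eps W\ge0$ on $L$. To exclude
a zero we perturb the osculating plane, as in [6]. At a real zero of $W$, a
suitable affine equation $\varphi$ of this plane restricts to $A$ as $t^k$,
$k\ge4$, in some real local coordinate. For small $\eta>0$ the equation
$t^k=-\eta$ has at least four non-real roots, so the plane $\varphi=-\eta$
violates $(*)$.

\smallskip
{\it Step 5: solitary nodes.} We have $D(a,\bar a)\ne0$ for all $a\in A_+$.
Otherwise the tangent lines at $a$ and $\bar a$ would lie in a real plane, and
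this plane would contain $2a+2\bar a$. Since $(\bar t-t)^4>0$ for non-real $t$,
formula (1) and Step 4 give $\eps D(a,\bar a)>0$ near $L$. As $A_+$ is
connected, this inequality holds on all of $A_+$. \qed
\enddemo

We can now prove (b). Assume $(*)$ and let $O$ be a complex orientation. For
generic $p$ we have $c=0$ by Lemma 3.1, and $B=0$ because no real plane is
tangent to $A$ at a non-real point. Lemma 3.2 gives $|\Phi|=F$ and shows that
all signs equal $\eps$. So, by Lemmas 2.3 and 2.2,
$$
   w_\lambda(L,O)=\eps(h+e)=\eps\delta,\qquad
   \osc(L,O)=\eps\big(h+\tfrac12F\big)=\tfrac12\eps\,d(d-2).          \tag5
$$

If $L$ is an $MW_\lambda$-link, then $\delta\le h+e=\delta-c$ for every generic
$p$. Hence $(*)$ holds by Lemma 3.1. Now (5) proves the ``if\,'' part, and
Lemma 3.2 proves the last assertion of (b).

Conversely, let $|\osc(L,O)|=d(d-2)/2$ for some orientation $O$. By (2), for
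every generic $p$ we have $c=0$, and all crossings have the sign of $\osc(L,O)$.
So $(*)$ holds by Lemma 3.1, and $L$ is an $MW_\lambda$-link by Lemma 3.2
and~(5).

It remains to identify $O$. Fix a complex orientation, and for a component $K$
of $L$ put $\sigma(K)=1$ if it agrees with $O$ on $K$, and $\sigma(K)=-1$
otherwise. Let $K,K'$ be any two components, possibly equal. The set
$K\times K'$ is Zariski dense in $A\times A$, so $D$ does not vanish identically
on it. By Lemma 2.1, some generic projection has a crossing of $K$ with $K'$.
By Lemma 3.2, its sign with respect to $O$ is $\eps\sigma(K)\sigma(K')$. This
sign is the same for all pairs $K,K'$, whence
$\sigma(K)\sigma(K')=\sigma(K)^2=1$. Thus $\sigma$ is constant, and $O$ is one
of the two complex orientations. \qed


\Refs

\ref\no1 \by D.~Agostini, M.~Kummer
\paper Ulrich sheaves, the arithmetic writhe and algebraic isotopies of space
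curves \jour arXiv:2307.07543 \endref

\ref\no2 \by T.~Banchoff \paper Self linking numbers of space polygons
\jour Indiana Univ. Math. J. \vol25 \yr1976 \pages1171--1188 \endref

\ref\no3 \by H.~Gluck, F.~Warner
\paper Great circle fibrations of the three-sphere
\jour Duke Math. J. \vol50 \yr1983 \pages107--132 \endref

\ref\no4 \by F.~Klein
\paper Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve
\jour Math. Ann. \vol10 \yr1876 \pages199--209 \endref

\ref\no5 \by M.~Kummer, R.~Sinn \paper Hyperbolic secant varieties of $M$-curves
\jour arXiv:2002.00486 \endref

\ref\no6 \by G.~Mikhalkin, S.~Orevkov
\paper Maximally writhed real algebraic links
\jour Invent. Math. \vol216 \yr2019 \pages125--152 \endref

\ref\no7 \by G.~Mikhalkin, S.~Orevkov
\paper On osculating framing of real algebraic links
\jour Arnold Math. J. \vol5 \yr2019 \pages393--399 \endref

\ref\no8 \by W.~F.~Pohl \paper The self-linking number of a closed space curve
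\jour J. Math. Mech. \vol17 \yr1968 \pages975--985 \endref

\ref\no9 \by V.~A.~Rokhlin
\paper Complex topological characteristics of real algebraic curves
\jour Russian Math. Surveys \vol33 \issue5 \yr1978 \pages85--98 \endref

\ref\no10 \by O.~Viro \paper Some integral calculus based on Euler characteristic
\jour Lecture Notes in Math. \vol1346 \yr1988 \pages127--138 \endref

\ref\no11 \by O.~Viro \paper Encomplexing the writhe
\jour Amer. Math. Soc. Transl. Ser.~2 \vol202 \yr2001 \pages241--256
\finalinfo arXiv:math/0005162 \endref

\endRefs
\enddocument
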